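\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newcommand{\ddbar}{\sqrt{-1}\partial\overline{\partial}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\la}{\lambda}
\newcommand{\vep}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{CP}}
\newcommand{\Rc}{\mathrm{Ric}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\hvol}{\widehat{\mathrm{vol}}}

\title[Sharp metric stability of K\"ahler manifolds]{Sharp metric stability of K\"ahler manifolds with lower Ricci bounds and large volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that the Gromov-Hausdorff distance from a compact K\"ahler manifold with $\Rc(\omega)\geq\omega$ to the projective space is bounded above and below by dimensional multiples of its volume deficit. This is the optimal quantitative form of a theorem of Datar-Seshadri-Song \cite{DSS}. The upper bound comes from a Schwarz lemma with linear error and a distance estimate, both valid near any K\"ahler-Einstein metric. For the projective space, the Schwarz lemma holds as soon as the volume exceeds that of the quadric, and this range is optimal.
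\end{abstract}
\maketitle

\section{Introduction}

This paper concerns compact connected K\"ahler manifolds $(M^n,\omega)$ with
\begin{equation}\label{eq:ric}
\Rc(\omega)\geq\omega .
\end{equation}
Let $\omega_{\PP^n}$ be the Fubini-Study metric with Einstein constant $1$. Write $d$ for its distance function and $D$ for its diameter, and define the \emph{volume deficit}
$$\delta=\delta(M,\omega):=1-\frac{\Vol(M,\omega)}{\Vol(\PP^n,\omega_{\PP^n})}.$$
Zhang \cite{Z} proved that $\delta\geq0$, with equality only for $(\PP^n,\omega_{\PP^n})$, and Y.~Liu showed in the appendix of \cite{Z} that $M$ is biholomorphic to $\PP^n$ when $\delta$ is small. Datar, Seshadri and Song \cite{DSS} then proved that $(M,\omega)$ tends to $(\PP^n,\omega_{\PP^n})$ in the Gromov-Hausdorff sense as $\delta\to0$, in analogy with Colding's theorem for the sphere \cite{C1}. More recently, Wang \cite{W} obtained a version under a spectral hypothesis, and Guo, Song and Sturm \cite{GSS} proved that distance functions depend continuously on the volume form under a lower Ricci bound. These convergence results are stated without a rate. Our main theorem determines the rate.

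\begin{thm}\label{thm:main}
There is a constant $C=C(n)$ such that every compact K\"ahler manifold $(M^n,\omega)$ satisfying \eqref{eq:ric} has
\begin{equation}\label{eq:main}
C^{-1}\delta\ \leq\ d_{GH}\Big((M,\omega),(\PP^n,\omega_{\PP^n})\Big)\ \leq\ C\delta .
\end{equation}
Moreover, if $\delta\leq\delta_0(n)$, there is a biholomorphism $\Phi:\PP^n\to M$ such that $\Phi^*\omega\geq e^{-C\delta}\omega_{\PP^n}$ and, for all $x\neq y$,
\begin{equation}\label{eq:holder}
-C\delta\ \leq\ \log\frac{d_\omega(\Phi(x),\Phi(y))}{d(x,y)}\ \leq\ C\delta\log\frac{2D}{d(x,y)} .
\end{equation}
\end{thm}

The lower bound in \eqref{eq:main} says that the linear rate is attained by every such manifold. The logarithm on the right of \eqref{eq:holder} cannot be removed. Indeed, for $n=1$ one can round off the tips of a spherical football with cone angles $2\pi t$, $t<1$, whose conformal factor blows up like $|z|^{2t-2}$.

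On the holomorphic side, Li, Miao and Zhang \cite{LMZ} have found the sharp form of Liu's theorem: for $n\geq2$, $M$ is biholomorphic to $\PP^n$ whenever $1-\delta>2n^n/(n+1)^n$. Our second result gives uniform metric control on the whole of this range.

\begin{thm}\label{thm:range}
Let $n\geq2$, and suppose that $(M^n,\omega)$ satisfies \eqref{eq:ric} and
$$\Vol(M,\omega)>\frac{2n^n}{(n+1)^n}\Vol(\PP^n,\omega_{\PP^n}).$$
Then there is a biholomorphism $\Phi:\PP^n\to M$ such that
$$\Phi^*\omega\geq e^{-C\delta}\omega_{\PP^n},\qquad d_\omega(\Phi(x),\Phi(y))\leq C\,d(x,y)^\gamma,$$
where $C,\gamma>0$ depend only on $n$. If $M$ is biholomorphic to $\PP^n$, $n\geq1$, the same conclusion holds when $1-\delta\geq v>1/2$, with constants depending on $n$ and $v$.
\end{thm}

The first threshold is optimal, since it is the volume of the K\"ahler-Einstein quadric. The result of \cite{LMZ} is used only to reduce the first assertion to the second.

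The proof of Theorem \ref{thm:main} starts from the twisted K\"ahler-Einstein equation, as does the alternate argument in \cite{DSS}, but takes no Gromov-Hausdorff limits. A Moser iteration for the smallest eigenvalue of $\omega$ gives the Schwarz lemma with linear error. There is no uniform pointwise upper bound for $\omega$. To bound distances from above, we average over thin tubes around a geodesic and use the positivity of $\Rc(\omega)-\omega$ along complex discs parallel to it. The lower bound in \eqref{eq:main} follows from a four-point inequality in $\PP^n$. Theorem \ref{thm:range} combines the partial $C^0$ estimate of Liu and Sz\'ekelyhidi \cite{LS} with the method of Spotti-Sun \cite{SS} and Liu-Xu \cite{LX} for bounding Cartier indices by local volumes.

Our upper bounds use compactness, so their constants are not explicit. We also do not know whether $1/2$ is optimal in the last assertion of Theorem \ref{thm:range} for $n\geq2$.

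\section{Proof of the main theorem}

The upper bounds in Theorem \ref{thm:main} are a special case of the following quantitative version of \cite[Theorem 2]{DSS}.

\begin{thm}\label{thm:ke}
Let $(X^n,\omega_0)$ be a compact K\"ahler manifold with $\Rc(\omega_0)=\kappa\omega_0$, $\kappa\in\{1,0,-1\}$, with distance function $d_0$ and diameter $D$. Let $G=\mathrm{Aut}_0(X)$ if $\kappa=1$, and $G=\{\mathrm{id}\}$ otherwise. There are $\delta_0,C>0$, depending only on $(X,\omega_0)$, with the following property. If $0<\delta\leq\delta_0$ and $\omega\in[\omega_0]$ is a K\"ahler metric with
$$\Rc(\omega)\geq(\kappa-\delta)\omega,$$
then, after pulling $\omega$ back by an element of $G$,
\begin{enumerate}
\item $\omega=\omega_0+\ddbar\vp$ with $|\vp|\leq C\delta$, and $\omega\geq e^{-C\delta}\omega_0$;
\item $-C\delta\leq\log(d_\omega/d_0)\leq C\delta\log(2D/d_0)$ off the diagonal;
\item $|d_\omega-d_0|\leq C\delta$ on $X\times X$.
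\end{enumerate}
\end{thm}

We first fix notation and recall some standard facts. Put $V=\int_X\omega_0^n$, $d\mu_0=\omega_0^n/V$, $d\mu=\omega^n/V$ and $\Delta_\omega=\tr_\omega\ddbar$. The norms $\|\cdot\|_p$ on $X$ refer to $\mu_0$. The Monge-Amp\`ere energy is
$$E_\omega(u)=\frac1{(n+1)V}\sum_{i=0}^n\int_Xu\,(\omega+\ddbar u)^i\wedge\omega^{n-i}.$$
For $\omega=\omega_0+\ddbar\vp$ we set
$$I=\int_X\vp\,(d\mu_0-d\mu),\quad J=\int_X\vp\,d\mu_0-E_{\omega_0}(\vp),\quad \Ent=\int_X\log\frac{\omega^n}{\omega_0^n}\,d\mu,$$
so that $0\leq I-J\leq nJ$. We use the following.

\begin{itemize}
\item[(a)] (Tian \cite{T}.) There is $a\in(0,1)$ such that $\int_Xe^{-a\psi}d\mu_0\leq C$ for all $\omega_0$-psh $\psi$ with $\sup\psi=0$. For $(\PP^n,\omega_{\PP^n})$ any $a<1/(n+1)$ works.
\item[(b)] (Green's function bound \cite{BM}.) If $\Rc(\omega)\geq s\omega$ with $s>0$, and $\Delta_\omega f\geq-1$, then $\sup f\leq\int_Xf\,d\mu+C(n,s)$.
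\item[(c)] (Chern-Lu.) Let $T:X\to(Y,\theta)$ be a holomorphic map to a K\"ahler manifold with bisectional curvature at most $B\geq0$. If $\Rc(\omega)\geq-2\omega$ and $\omega=T^*\theta+\ddbar\vp$, then $T^*\theta\leq C\omega$, where $C$ depends on $n$, $B$ and an upper bound for $\osc\vp$. This is the maximum principle for $\log\tr_\omega T^*\theta-(B+1)\vp$.
\item[(d)] (Darvas-Rubinstein \cite{DR}.) If $\kappa=1$, the K-energy $\mathcal M=\Ent-(I-J)$ is $G$-invariant, and $\mathcal M(\omega)\geq C^{-1}\inf_{\sigma\in G}J(\sigma^*\omega)-C$ for all K\"ahler $\omega\in[\omega_0]$.
\end{itemize}

The next inequality is a well-known consequence of Berndtsson's convexity theorem.

\begin{lem}\label{lem:mt}
If $\Rc(\omega)\geq s\omega$ with $s>0$, then every bounded $\omega$-psh function $u$ satisfies $\log\int_Xe^{-su}d\mu\leq-sE_\omega(u)$.
\end{lem}

\begin{proof}
Let $u_\tau$, $\tau\in[0,1]$, be the weak geodesic from $0$ to $u$. The volume forms $e^{-su_\tau}\omega^n$ define a semipositively curved metric on $-K_X$ over the product of $X$ with a strip. By \cite[Theorem 1.1]{B}, the function $-\log\int e^{-su_\tau}d\mu$ is convex in $\tau$. It vanishes at $\tau=0$, where its slope is $s\int\dot u_0\,d\mu$. Since $\tau E_\omega(u)=E_\omega(u_\tau)\leq\int u_\tau\,d\mu$, this slope is at least $sE_\omega(u)$.
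\end{proof}

Now let $\omega$ be as in Theorem \ref{thm:ke}. Write
$$\omega=\omega_0+\ddbar\vp,\qquad \Rc(\omega)-(\kappa-\delta)\omega=\delta(\omega_0+\ddbar\psi),$$
with $\int\vp\,d\mu_0=0$ and $\sup\psi=0$. Then $\psi$ is $\omega_0$-psh and, for a constant $c$,
\begin{equation}\label{eq:ma}
F:=\log\frac{\omega^n}{\omega_0^n}=c-(\kappa-\delta)\vp-\delta\psi .
\end{equation}
Let $h=\omega-\omega_0$, let $\la_1\leq\dots\leq\la_n$ be the eigenvalues of $\omega$ with respect to $\omega_0$, and put
\begin{equation}\label{eq:Q}
Q:=\Delta_{\omega_0}\vp-F=\sum_k(\la_k-1-\log\la_k)\geq0 .
\end{equation}
The hypothesis on $\omega$ is $G$-invariant. Let $m(\omega)$ be the infimum, over $\sigma\in G$, of the oscillation of the potential of $\sigma^*\omega$. We always take $\delta_0\leq a/(16n)$, and decrease it as needed.

\begin{lem}\label{lem:c0}
$m(\omega)\leq C$.
\end{lem}

\begin{proof}
Suppose that $\kappa\leq0$. Jensen's inequality gives $\int F\,d\mu_0\leq0$, so $c\leq0$. Since $\sup\vp\leq C$, we get $F\leq C-\delta\psi$. By (a), $\|e^F\|_2\leq C$, and Ko\l odziej's estimate \cite{K1} applies.

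Suppose that $\kappa=1$. As in \cite{GPS}, we use coercivity modulo automorphisms. Pull $\omega$ back so that $J$ is within $1$ of its infimum on the orbit. Lemma \ref{lem:mt} with $s=1-\delta$ and $u=-\vp$ gives
$$c\leq\log\int_Xe^{c-\delta\psi}d\mu_0=\log\int_Xe^{s\vp}d\mu\leq sE_{\omega_0}(\vp).$$
Integrating \eqref{eq:ma} against $\mu$, we find $\Ent\leq s(I-J)-\delta\int\psi\,d\mu$. By Jensen's inequality and (a), $-a\int\psi\,d\mu\leq\Ent+C$. Hence
$$\mathcal M\leq\frac\delta a(\Ent+C)\leq\frac\delta a(\mathcal M+nJ+C),$$
and so $\mathcal M\leq C\delta(1+J)$. For small $\delta$, (d) now gives $J\leq C$. Finally, (b) applied to $(\omega_0,\vp)$ and to $(\omega,-\vp)$ gives $\osc\vp\leq I+C\leq C$.
\end{proof}

Fix a constant $K$ such that $m(\omega)\leq K-1$ for all $\omega$ under consideration.

\begin{lem}\label{lem:schwarz}
Suppose that $\osc\vp\leq K$, and put $\eta=\delta+\osc\vp$. Then
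\begin{equation}\label{eq:pointwise}
e^{-C\eta}\omega_0\leq\omega\leq e^{C\eta-\delta\psi}\omega_0,\qquad \|h\|_{8n}\leq C\eta,\qquad\|Q\|_{4n}\leq C\eta^2 .
\end{equation}
\end{lem}

\begin{proof}
By (a) and H\"older's inequality, $1\leq\int e^{-\delta\psi}d\mu_0\leq e^{C\delta}$. Since $\int e^Fd\mu_0=1$, it follows that $|c|\leq C\eta$ and
\begin{equation}\label{eq:F}
|F+\delta\psi|\leq C\eta .
\end{equation}
Put $u=-\log\la_1$. By (c) we have $u\leq C$, and so $Q\geq e^{-u}-1+u\geq C^{-1}u_+^2$. On the other hand, by \eqref{eq:Q}, \eqref{eq:F} and (a),
$$\int_XQ\,d\mu_0=\int_X(e^F-1-F)\,d\mu_0\leq\int_XF^2e^{F_+}d\mu_0\leq C\eta^2 .$$
Therefore $\|u_+\|_2\leq C\eta$.

We next derive a differential inequality for $u$. At a given point, choose $\omega_0$-normal coordinates in which $\omega=\mathrm{diag}(\la_1,\dots,\la_n)$. The smooth function
$$\tilde u=\log|dz_1|^2_\omega-\log|dz_1|^2_{\omega_0}$$
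touches $u$ from below there. The Bochner formula gives $\Delta_\omega\log|dz_1|^2_\omega\geq\kappa-\delta$. If $R$ is the curvature of $\omega_0$, then $\sum_kR_{1\bar1k\bar k}=\kappa$, so at the point
$$\Delta_\omega\tilde u\geq\kappa-\delta-\sum_k\la_k^{-1}R_{1\bar1k\bar k}\geq-\delta-B\sum_k|\la_k^{-1}-1|,$$
where $B$ bounds $|R|$. Locally $u$ is the maximum of a compact family of smooth functions, hence semiconvex. Thus $\Delta_\omega u\geq-\delta-B\sum|\la_k^{-1}-1|$ in the sense of distributions. Since $\Delta_\omega\vp=\sum(1-\la_k^{-1})$, we have
$$\sum_k|\la_k^{-1}-1|\leq\Delta_\omega\vp+2n(e^u-1)_+\leq\Delta_\omega\vp+Cu_+ .$$
It follows that $\Delta_\omega(u+B\vp)\geq-\delta-Cu_+$. Hence the Lipschitz function $f=(u+B\vp)_++\eta$ satisfies $\Delta_\omega f\geq-Cf$ weakly.

We can run the Moser iteration with the Sobolev inequality of $\omega_0$, because $\omega\geq C^{-1}\omega_0$ implies $\omega^{n-1}\geq C^{-1}\omega_0^{n-1}$. For $q\geq1$, testing with $f^{2q-1}$ gives
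$$\int_X|\nabla f^q|^2_{\omega_0}d\mu_0\leq C\int_X|\nabla f^q|^2_\omega\,d\mu\leq Cq\int_Xf^{2q}e^Fd\mu_0 .$$
Since $\|e^F\|_{2n+1}\leq C$, we obtain $\|f^q\|^2_{(2n+2)/n}\leq Cq\|f^q\|^2_{(2n+1)/n}$. Iteration and interpolation yield $\sup f\leq C\|f\|_2\leq C\eta$. Thus $\la_1\geq e^{-C\eta}$, and then $\la_n\leq e^F\la_1^{1-n}\leq e^{C\eta-\delta\psi}$.

In particular $|h|\leq C(\eta+\delta|\psi|)e^{-\delta\psi}$ and $Q\leq C|h|^2$. The two integral bounds follow from (a).
\end{proof}

\begin{lem}\label{lem:linear}
$m(\omega)\leq C\delta$.
\end{lem}

\begin{proof}
We first show that $m(\omega)\to0$ uniformly as $\delta\to0$. Take a sequence $\omega_j$ with $\delta_j\to0$, pulled back so that $\osc\vp_j\leq K$. By Lemma \ref{lem:schwarz}, the $\vp_j$ are bounded in $W^{2,8n}$, so a subsequence converges uniformly to some $\vp_\infty$. By (a), $e^{-\delta_j\psi_j}\to1$ in $L^1$. Hence
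$$(\omega_0+\ddbar\vp_\infty)^n=e^{c_\infty-\kappa\vp_\infty}\omega_0^n$$
in the sense of Bedford-Taylor. A bounded solution of this equation is smooth \cite{ST}. By the uniqueness theorems of Calabi and Bando-Mabuchi \cite{BM}, $\omega_0+\ddbar\vp_\infty=\sigma^*\omega_0$ for some $\sigma\in G$. So $m(\omega_j)\leq\osc(\vp_j-\vp_\infty)\to0$ along the subsequence, which proves the claim.

Now pull $\omega$ back so that $\osc\vp\leq m(\omega)+\delta$. By \eqref{eq:ma} and \eqref{eq:Q},
$$(\Delta_{\omega_0}+\kappa)\vp=c+\delta\vp-\delta\psi+Q .$$
Integrating gives $|c|\leq C(\delta+\eta^2)$, so the right side has $L^{4n}$ norm at most $C(\delta+\eta^2)$. Let $\vp_1$ be the $L^2$ projection of $\vp$ onto $\ker(\Delta_{\omega_0}+\kappa)$. Elliptic estimates give
$$\|\vp-\vp_1\|_\infty\leq C(\delta+\eta^2),\qquad\|\vp_1\|_{C^1}\leq C\eta .$$
If $\kappa\leq0$, then $\vp_1=0$. If $\kappa=1$, then $\nabla\vp_1$ is real holomorphic by Matsushima's theorem. A fixed multiple of it generates a flow $\sigma_\tau\in G$ with $\frac d{d\tau}\sigma_\tau^*\omega_0=-\ddbar(\vp_1\circ\sigma_\tau)$. A potential for $\sigma_1^*\omega$ is then
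$$(\vp-\vp_1)\circ\sigma_1+\int_0^1(\vp_1\circ\sigma_1-\vp_1\circ\sigma_\tau)\,d\tau,$$
and the integral is bounded by $C\|\vp_1\|_{C^1}^2$. In all cases we get
$$m(\omega)\leq C(\delta+\eta^2)\leq C\delta+Cm(\omega)^2 .$$
By the first paragraph, the last term can be absorbed.
\end{proof}

Lemmas \ref{lem:schwarz} and \ref{lem:linear} give $\omega\leq e^{C\delta-\delta\psi}\omega_0$. Integrating this bound along curves loses a factor $\log(1/\delta)$, because $\psi$ may be very negative along an entire geodesic. The following local lemma avoids this loss. We write $B_R\subset\CC^n$ for Euclidean balls, $z=(z_1,z')$, $e_1=(1,0,\dots,0)$, and $\ell_\theta$ for length in a metric $\theta$.

\begin{lem}\label{lem:tube}
Let $\theta=\sqrt{-1}g_{i\bar j}dz_i\wedge d\bar z_j$ be a K\"ahler metric on $\overline{B_4}$ with $g\geq\Lambda^{-1}$ and $\|g\|_{C^3}\leq\Lambda$. Let $\omega=\theta+h\geq\theta/2$ be a K\"ahler metric with $\|h\|_{L^{8n}(B_4)}\leq\vep$, where $\vep>0$. Then, with $C=C(n,\Lambda)$:
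\begin{enumerate}
\item $d_\omega(z,\xi)\leq C(1+\vep)^{1/2}|z-\xi|^{1/2}$ for $z,\xi\in B_3$;
\item if $\vep\leq1$ and $\Rc(\omega)\geq\Rc(\theta)-2(\vep+|h|)\theta$, then
$$d_\omega(0,e_1)\leq\ell_\theta([0,e_1])+C\vep .$$
\end{enumerate}
\end{lem}

\begin{proof}
Put $p=4n$ and $p'=p/(p-1)$. The Euclidean gradient of $d_\omega(z,\cdot)$ is at most $C(1+|h|)^{1/2}$, so (1) is Morrey's inequality in $W^{1,p}$.

For (2), let $\rho=\vep^2$ and $A=\{b\in\CC^n:\mathrm{Re}\,b_1=0,\ |b|\leq\rho\}$. The segments $\gamma_b(\tau)=b+\tau e_1$, with $b\in A$ and $\tau\in[0,1]$, fill a tube $T\subset B_2$. Put $f=h_{1\bar1}$. By concavity of the square root,
$$\ell_\omega(\gamma_b)\leq\ell_\theta(\gamma_b)+\int_0^1\frac f{\sqrt{2g_{1\bar1}}}(\gamma_b(\tau))\,d\tau .$$
Averaging over $b$ gives
\begin{equation}\label{eq:average}
\min_{b\in A}\ell_\omega(\gamma_b)\leq\ell_\theta(\gamma_0)+C\rho+\int f\zeta\,\theta^n,
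\end{equation}
where $\zeta$ is a function with $0\leq\zeta\leq C\rho^{1-2n}\mathbf 1_T$. By (1), the endpoints of $\gamma_b$ are within $\omega$-distance $C\vep$ of $0$ and $e_1$. It therefore suffices to show that $\int f\zeta\,\theta^n\leq C\vep$.

Let $w\geq0$ solve $-\Delta_\theta w=\zeta$ in $B_4$ with zero boundary values. We need three estimates for $w$. Since $\|\zeta\|_{L^1}\leq C$ and $p'<2n/(2n-1)$,
$$\|w\|_{W^{1,p'}(B_3)}\leq C .$$
By the Calder\'on-Zygmund inequality,
$$\|w\|_{W^{2,p'}(B_3)}\leq C\|\zeta\|_{L^{p'}}\leq C\rho^{-(2n-1)/p}\leq C\vep^{-1}.$$
Finally, for $n\geq2$ the Green's function is at most $C|z-\xi|^{2-2n}$. Integrating it along the segments gives
$$w(z)\leq CW(z'),\qquad W(z'):=\frac1{|A|}\int_A|z'-b'|^{3-2n}\,db .$$
Since $(2n-3)p'<2n-2$, we have $\|W\|_{L^{p'}(B_4)}\leq C$. For $n=1$ the Green's function is logarithmic, and the same bounds hold with $W=1$. In both cases $W$ is independent of $z_1$.

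As before, put $F=\log(\omega^n/\theta^n)$ and $Q=\tr_\theta h-F$. Since $\omega\geq\theta/2$, we have $\|F\|_{L^p}\leq C\vep$ and $\|Q\|_{L^p}\leq C\vep^2$. The Ricci hypothesis gives $F_{1\bar1}\leq P$, where $P:=C(\vep+|h|)$. As $h$ is closed, $\partial_1\partial_{\bar1}h_{i\bar j}=\partial_i\partial_{\bar j}f$. Applying $\partial_1\partial_{\bar1}$ to $g^{i\bar j}h_{i\bar j}=F+Q$, we obtain
$$-\Delta_\theta f=-F_{1\bar1}-Q_{1\bar1}+\partial_1\big((g^{i\bar j})_{\bar1}h_{i\bar j}\big)+\partial_{\bar1}\big((g^{i\bar j})_1h_{i\bar j}\big)-(g^{i\bar j})_{1\bar1}h_{i\bar j}.$$
Fix $\chi\in C_c^\infty(B_3)$ with $\chi\geq0$ and $\chi=1$ on $B_2$. Multiplying by $\chi w\,\theta^n$ and integrating by parts gives
\begin{align*}
\int f\zeta\,\theta^n&\leq-\int\chi wF_{1\bar1}\,\theta^n+C\|Q\|_{L^p}\|w\|_{W^{2,p'}(B_3)}+C\|h\|_{L^p}\|w\|_{W^{1,p'}(B_3)}\\
&\leq\int\chi w\,(P-F_{1\bar1})\,\theta^n+C\vep .
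\end{align*}
Because $P-F_{1\bar1}\geq0$, we may replace $w\,\theta^n$ by $CW$ times Lebesgue measure $dz$. We can then integrate by parts in $z_1$ without differentiating $W$:
$$\int\chi W(P-F_{1\bar1})\,dz=\int W(\chi P-\chi_{1\bar1}F)\,dz\leq C\big(\|P\|_{L^p}+\|F\|_{L^p}\big)\leq C\vep .$$
This proves (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ke}]
By Lemma \ref{lem:linear} we may assume that $\osc\vp\leq C\delta$. Then \eqref{eq:pointwise} holds with $\delta$ in place of $\eta$. This proves (1) and the lower bound in (2).

The metric $\omega_0$ is real analytic. So in a holomorphic chart, each unit speed geodesic $\gamma$ extends holomorphically in its parameter to a disc of uniform size. Complete $\gamma'(0)$ to a unitary basis by vectors $v_2,\dots,v_n$, and consider $z\mapsto\gamma(z_1)+\sum_{k\geq2}z_kv_k$. By compactness there is $r_0\in(0,\min\{1,D\})$ such that this map defines holomorphic coordinates on $B_{5r_0}$, in which $\omega_0$ is uniformly positive and uniformly bounded in $C^3$. In these coordinates $\gamma(\tau)=\tau e_1$.

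Let $r=d_0(x,y)\in(0,r_0]$ and $L=\log(2D/r)\geq\log2$. Take the above coordinates for a minimizing geodesic from $x$ to $y$, dilate them by $1/r$, and multiply both metrics by $r^{-2}$. Then $\theta=r^{-2}\omega_0$ satisfies the assumptions of Lemma \ref{lem:tube} with a uniform $\Lambda$. Also $x=0$, $y=e_1$ and $\ell_\theta([0,e_1])=1$. By (a),
$$\int_{B_4}e^{-a\psi}dz\leq Cr^{-2n}\leq e^{C_0L}.$$
Thus $\Psi=(-\psi-C_0L/a)_+$ satisfies $\int_{B_4}e^{a\Psi}dz\leq C$. The pointwise norm $|h|$ is scale invariant, and \eqref{eq:pointwise} gives $|h|\leq C\delta(L+\Psi)e^{C\delta L+\delta\Psi}$. Hence
$$\|h\|_{L^{8n}(B_4)}\leq\vep:=C_1\delta L\,e^{C_1\delta L},$$
where $C_1$ is taken so large that $\vep\geq\delta$. Moreover,
$$\Rc(\omega)-\Rc(\omega_0)\geq(\kappa-\delta)(\omega-\omega_0)-\delta\omega_0\geq-2(\vep+|h|)\theta .$$

If $\vep\leq1$, then $\vep\leq C\delta L$, and Lemma \ref{lem:tube}(2) gives $d_\omega(x,y)\leq r(1+C\delta L)$. If $\vep>1$, then $C_1\delta L\geq1/2$, and Lemma \ref{lem:tube}(1) gives $d_\omega(x,y)\leq Cr(1+\vep)^{1/2}\leq re^{C\delta L}$. When $d_0(x,y)>r_0$, we divide a minimizing geodesic into pieces of length between $r_0/2$ and $r_0$, and obtain $d_\omega(x,y)\leq e^{C\delta}d_0(x,y)$. This proves (2).

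Finally, $r=2De^{-L}$, so $r(e^{C\delta L}-1)\leq C\delta\cdot2DLe^{-L/2}$ once $C\delta\leq1/2$. Thus (3) follows from (2).
\end{proof}

For the lower bound in \eqref{eq:main}, we need to know that a quadrilateral whose distances are close to those of a closed geodesic can be shorter than it only to second order.

\begin{lem}\label{lem:four}
Let $y_i\in\PP^n$, $i\in\mathbb Z/4$, satisfy $|d(y_i,y_{i+1})-D/2|\leq\eta$ and $d(y_i,y_{i+2})\geq D-\eta$ for all $i$. Then $\sum_id(y_i,y_{i+1})\geq2D-C(n)\eta^2$.
\end{lem}

\begin{proof}
Let $P_i$ be the orthogonal projection of $\CC^{n+1}$ onto the line $y_i$. Then $\tr P_iP_j=\cos^2\big(\pi d(y_i,y_j)/2D\big)$. Write $\pi d(y_i,y_{i+1})/2D=\pi/4+s_i$, so that $|s_i|\leq C\eta$. For $A=P_0+P_2$ and $B=P_1+P_3$,
$$2-\tfrac12\sum_i\sin2s_i=\tr AB\leq\tfrac12(\tr A^2+\tr B^2)=2+\tr P_0P_2+\tr P_1P_3\leq2+C\eta^2 .$$
Hence $\sum s_i\geq-C\eta^2$.
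\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The case $\delta=0$ is Zhang's theorem. Suppose that $0<\delta\leq\delta_0$, with $\delta_0=\delta_0(n)$ small. By Liu's theorem we may take $M=\PP^n$. Put $t=(1-\delta)^{1/n}$. Then $\tilde\omega=\omega/t$ lies in $[\omega_{\PP^n}]$ and satisfies $\Rc(\tilde\omega)\geq t\tilde\omega$, with $1-t\leq\delta$. Theorem \ref{thm:ke}, applied to $\tilde\omega$, provides $\Phi$ with the stated properties. After identifying $M$ with $\PP^n$ by $\Phi$, it also gives $|d_\omega-d|\leq C\delta$. In particular $d_{GH}\leq C\delta$.

For the lower bound, let $\vep>d_{GH}$. There is a map $f:M\to\PP^n$ with $|d(f(x),f(y))-d_\omega(x,y)|\leq2\vep$ for all $x,y$. Every geodesic of $\omega_{\PP^n}$ is closed of length $2D$. Average over these geodesics with respect to the Liouville measure, which is invariant under the geodesic flow. By the Cauchy-Schwarz inequality, their mean $\omega$-length is at most
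$$2D\left(\frac{\int\omega\wedge\omega_{\PP^n}^{n-1}}{\int\omega_{\PP^n}^n}\right)^{1/2}=2D\sqrt t\leq2D-\frac{D\delta}n .$$
Choose one whose $\omega$-length satisfies this bound, and let $x_0,\dots,x_3$ be equally spaced points on it for $\omega_{\PP^n}$. Lemma \ref{lem:four} applies to $y_i=f(x_i)$ with $\eta=C\delta+2\vep$, so
$$2D-C(\delta+\vep)^2\leq\sum_id(y_i,y_{i+1})\leq\sum_id_\omega(x_i,x_{i+1})+8\vep\leq2D-\frac{D\delta}n+8\vep .$$
Letting $\vep$ decrease to $d_{GH}\leq C\delta$, we get $d_{GH}\geq D\delta/(8n)-C\delta^2$. This is the required bound for small $\delta_0$.

If $\delta>\delta_0$, then $d_{GH}\leq C(n)$ by Myers' theorem, and $d_{GH}\geq C(n)^{-1}$ by Colding's volume convergence theorem \cite{C2}. So \eqref{eq:main} holds in this case as well.
\end{proof}

\section{Proof of Theorem \ref{thm:range}}

In this section $(X,\omega_0)=(\PP^n,\omega_{\PP^n})$. The main step is to extend Lemma \ref{lem:c0} to an explicit range.

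\begin{lem}\label{lem:range}
Let $v\in(1/2,1)$. If $\omega\in[\omega_{\PP^n}]$ and $\Rc(\omega)\geq v^{1/n}\omega$, then $m(\omega)\leq C(n,v)$.
\end{lem}

We use the following results, stated in the form we need.

\begin{itemize}
\item[(e)] (Liu-Sz\'ekelyhidi \cite[Theorems 1.1, 1.2]{LS}, following Donaldson-Sun \cite{DS}.) Let $\omega_j\in2\pi c_1(\mathcal O_{\PP^n}(1))$ satisfy $\Rc(\omega_j)\geq s\omega_j$ with $s>0$. There is $k$ such that, along a subsequence, the following hold. The Bergman functions $\rho_j$ of $\mathcal O_{\PP^n}(k)$ lie between two positive constants. The images $X_j\subset\PP^N$ of the embeddings given by suitable $L^2$-orthonormal bases converge, with multiplicity one, to a normal variety $Z$.
\item[(f)] (Darvas-Zhang \cite[Theorem 1.5]{DZ}, applied on a resolution.) Let $Z$ be a klt projective variety with adapted measure $\nu$, let $H$ be an ample $\QQ$-divisor, and let $\theta\in2\pi c_1(H)$ be a K\"ahler form. If $\int_Ze^{-su}d\nu\leq Ce^{-sE_\theta(u)}$ for all $\theta$-psh $u$ of finite energy, then the stability threshold of $(Z,H)$ is at least $s$.
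\item[(g)] (Blum-Jonsson \cite[Theorem D]{BJ}.) If the stability threshold of $(Z,H)$ is at least $s$, then the normalized volume at every point satisfies $\hvol(x,Z)\geq\big(\frac{ns}{n+1}\big)^nH^n$.
\item[(h)] (Xu-Zhuang \cite{XZ}, Liu-Xu \cite{LX}.) At a klt point $x\in Z$, every $\QQ$-Cartier Weil divisor has Cartier index at most $n^n/\hvol(x,Z)$. This is the finite degree formula for the index one cover, combined with the bound $\hvol\leq n^n$.
\end{itemize}

\begin{proof}[Proof of Lemma \ref{lem:range}]
Suppose that $m(\omega_j)\to\infty$ for a sequence of such metrics. Divide them by $n+1$, so that (e) applies with $s=(n+1)v^{1/n}$, and regard $\omega_j$ as a metric on $X_j$. Let $\mu_j$ be its normalized volume measure. Put $\theta=k^{-1}\ddbar\log|z|^2$ on $\PP^N$ and $\theta_j=\theta|_{X_j}$. Then $\omega_j=\theta_j+\ddbar\vp_j$, where $\vp_j=-k^{-1}\log\rho_j$ is uniformly bounded. By (c), $\theta_j\leq C\omega_j$. Near each smooth point of $Z$, the $X_j$ are graphs converging smoothly to $Z$. We pass to subsequences freely.

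\smallskip
\emph{Step 1: $Z$ is klt.} Let $\Omega_j$ be a nowhere vanishing section of the trivial bundle $K_{X_j}^k\otimes\mathcal O_{\PP^N}(n+1)$. Using the Fubini-Study norm, it defines a volume form $\nu_j=|\Omega_j|^{2/k}$ with Ricci form $(n+1)\theta_j$. Scale $\Omega_j$ so that $\chi_j=\log(\nu_j/\mu_j)$ has maximum $0$. We have
$$\ddbar\chi_j=\Rc(\omega_j)-(n+1)\theta_j\geq-C\omega_j,$$
so $\int\chi_j\,d\mu_j\geq-C$ by (b).

Since $\nu_j(X_j)\leq1$, the $\Omega_j$ converge locally uniformly on $Z_{\rm reg}$ to a holomorphic section $\Omega$. Let $U_j\subset X_j$ be the graphs over a small ball $U\Subset Z_{\rm reg}$. Then $\mu_j(U_j)\geq C^{-1}$, and Jensen's inequality gives $\nu_j(U_j)\geq C^{-1}$. Thus $\Omega\not\equiv0$, and by Hurwitz's theorem $\Omega$ has no zeros on $Z_{\rm reg}$. As $Z$ is normal, $-kK_Z\sim\mathcal O_Z(n+1)$. The adapted measure $\nu=|\Omega|^{2/k}$ has finite mass by Fatou's lemma, so $Z$ is klt \cite{EGZ}.

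\smallskip
\emph{Step 2: the limit of the hyperplane class.} For any linear form $\ell$ of unit norm, orthonormality and $\rho_j\leq C$ give $\sup_{X_j}|\ell|/|z|\geq C^{-1}$. Hence $Z$ lies in no hyperplane. Choose unit linear forms $\ell_j\to\ell$ such that $\ell_j|_{X_j}$ is the $k$-th power of a section of $\mathcal O_{\PP^n}(1)$. By Montel's theorem, $\ell$ is locally a $k$-th power on $Z_{\rm reg}$. Therefore $\mathrm{div}(\ell|_Z)=kH$ for an integral Weil divisor $H$. This divisor is $\QQ$-Cartier and ample, and $-K_Z\sim_\QQ(n+1)H$. Since $\deg Z=k^n$, we have $H^n=1$.

\smallskip
\emph{Step 3: $H$ is Cartier.} Let $u$ be a smooth $\theta$-psh function on $\PP^N$. Apply Lemma \ref{lem:mt} on $(X_j,\omega_j)$ to $u-\vp_j$. Since $\nu_j\leq\mu_j$ and $|\vp_j|\leq C$,
$$\int_{X_j}e^{-su}d\nu_j\leq Ce^{-sE_{\theta_j}(u)},$$
with $C$ independent of $u$ and $j$. The energies converge because the cycles do, so Fatou's lemma gives $\int_Ze^{-su}d\nu\leq Ce^{-sE_{\theta|_Z}(u)}$. Every $\theta$-psh function on $Z$ is a decreasing limit of restrictions of such $u$, by \cite{CGZ}. So the inequality holds for all functions of finite energy. By (f) and (g),
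$$\hvol(x,Z)\geq vn^n>n^n/2\qquad\text{for all }x\in Z .$$
By (h), $H$ is Cartier.

\smallskip
\emph{Step 4: conclusion.} By Kawamata-Viehweg vanishing, the polynomial $\chi(Z,qH)$ vanishes at $q=-1,\dots,-n$ and equals $1$ at $q=0$. Hence $h^0(Z,H)=\chi(Z,H)=n+1$. A polarized variety with $H^n=1$ and $h^0(H)\geq n+1$ is isomorphic to $(\PP^n,\mathcal O(1))$, by \cite[Chapter I, \S1]{F}. Since $Z$ lies in no hyperplane, it is a $k$-th Veronese image of $\PP^n$.

Thus $Z$ and the $X_j$ lie in one $\mathrm{PGL}(N+1,\CC)$-orbit of the Chow variety. The orbit map is open onto the orbit, so $X_j=A_j(Z)$ with $A_j\to\mathrm{id}$. On $Z\cong\PP^n$ we then have
$$A_j^*\omega_j=A_j^*\theta+\ddbar(\vp_j\circ A_j),$$
and $A_j^*\theta$ converges smoothly to the K\"ahler metric $\theta|_Z$. So $m(\omega_j)$ is bounded, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:range}]
Since $2n^n/(n+1)^n>2/e>1/2$, the first assertion follows from the second and \cite{LMZ}. So let $M=\PP^n$ and $1-\delta\geq v>1/2$. If $\delta\leq\delta_0(n)$, the conclusion follows from Theorem \ref{thm:main}, after decreasing $\delta_0$ so that $C\delta_0\leq1/2$.

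Suppose that $\delta>\delta_0$, and put $t=(1-\delta)^{1/n}$. By Lemma \ref{lem:range}, after an automorphism we have $\omega/t=\omega_{\PP^n}+\ddbar\vp$ with $|\vp|\leq C$. By (c), $\omega\geq C^{-1}\omega_{\PP^n}$. As $\delta>\delta_0$, this gives $\omega\geq e^{-C\delta}\omega_{\PP^n}$ for a larger $C$.

Equation \eqref{eq:ma} for $\omega/t$, with $1-t$ in place of $\delta$, gives $\omega^n\leq Ce^{-(1-t)\psi}\omega_{\PP^n}^n$. Since $2^{-1/n}\geq n/(n+1)$,
$$(n+1)(1-t)\leq(n+1)(1-v^{1/n})<1 .$$
By (a), the density of $\omega^n$ is bounded in $L^q$ for some $q=q(n,v)>1$. Such a bound implies a uniform H\"older bound for $\vp$, by Ko\l odziej \cite{K2}. A H\"older bound for the potential implies $d_\omega\leq Cd^\gamma$, by Y.~Li \cite[Theorem 4.1]{L}.
\end{proof}

\end{document}
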